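\documentclass[onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\blam}{\boldsymbol{\lambda}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\bze}{\boldsymbol{\zeta}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\DD}{\mathsf{D}}

\begin{document}
\title{Binary Black Holes: Spin Precession and Out-of-Plane Recoil\\ at Next-to-Next-to-Leading Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the linear momentum that a quasi-circular black hole binary radiates perpendicular to its orbital plane, at linear order in the spins and for any mass ratio and spin directions. This flux was known through second post-Newtonian (2PN) order. We add the next-to-next-to-leading spin-orbit term (2.5PN) and the next-to-leading tail correction to its amplitude (3PN). Covariance and the polynomial dependence on the masses reduce the hardest part of the calculation to two test-mass problems. We integrate the flux to obtain the inspiral recoil as a function of the frequency and of the entrance angles. For equal masses and opposite spins, we show that nonlinear spin terms leave the law $V\propto\sin\theta$ intact through the order reached, and we give its coefficient.
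\end{abstract}
\maketitle

\section{Introduction}

Soon after black hole mergers could be simulated, it was found that spins lying in the orbital plane give the remnant a kick of thousands of km\,s$^{-1}$ along the orbital axis~\cite{Gonzalez,Campanelli}. Such a kick can remove a black hole from its galaxy. The formulas used to describe it descend from two post-Newtonian (PN) results: Fitchett's flux for unequal masses~\cite{Fitchett} and Kidder's spin-orbit correction, which is of relative 0.5PN order~\cite{Kidder}.

We use geometric units with $M_1+M_2=1$ and write $X=M_2$, $Y=M_1$, $\nu=XY$, $\mathbf a_A=\mathbf S_A/M_A$ and $\boldsymbol\Sigma=\mathbf a_2-\mathbf a_1$. The unit vector $\bn$ points from hole 2 to hole 1, $\blam$ is along the relative velocity, and $\bl=\bn\times\blam$. For a circular orbit of frequency $\omega=x^{3/2}$, Kidder's flux along $\bl$ is
\begin{equation}\label{eq:kidder}
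F_l=-\tfrac{32}{15}\,\nu^2x^6\,\boldsymbol\Sigma\cdot\blam .
\end{equation}
Herrmann {\it et al.}~\cite{Herrmann} built a kick formula on this structure, with free coefficients multiplying the direction cosines of $\boldsymbol\Sigma$ at the plunge (the \emph{entrance} angles). In their \emph{B-series} of simulations, with equal masses and opposite spins tilted by $\theta$ from $\bl$, the out-of-plane kick followed $\sin\theta$. The terms that symmetry allows in such formulas were later classified in Ref.~\cite{BKN}, and surrogate models now interpolate the simulations accurately~\cite{Varma}.

On the analytic side, Racine, Buonanno and Kidder~\cite{RBK} extended Eq.~(\ref{eq:kidder}) by its next-to-leading (NLO) correction, the leading tail and terms quadratic in the spins. This reaches 2PN order. Cho, Pardo and Porto~\cite{CPP} confirmed the NLO spin-orbit part and corrected the quadratic part. To our knowledge, the flux of precessing binaries has not been taken further. Likewise, the equatorially antisymmetric modes that carry the momentum enter current waveform models at NLO for the quadrupole and at leading order otherwise~\cite{Estelles}, although the subdominant ones affect the kick appreciably~\cite{Mielke}.

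Here we obtain the next two terms of the series: the next-to-next-to-leading (NNLO) term, of order $x^2$ relative to Eq.~(\ref{eq:kidder}), and the NLO tail, of relative order $x^{5/2}$. The result is Eq.~(\ref{eq:K}). Below, orders are always counted relative to the leading spin term.

Source moments at NNLO were computed for the energy flux by Boh\'e, Marsat and Blanchet~\cite{BMB}, and the modes for aligned spins are given in Ref.~\cite{HMK}. We derive the components we need by a shorter route. It rests on the coupling of a source to an external wave~\cite{GR} and on mass polynomiality, which Heissenberg and Russo used to rebuild scattering waveforms from their test-mass limit~\cite{HR}. The calculation is analytic and has the usual status of a formal PN expansion.

Section~\ref{sec:kicks} expresses the flux through the antisymmetric multipoles, and Sec.~\ref{sec:spin} collects the orbital and spin dynamics. The method is set out in Sec.~\ref{sec:method} and applied in Sec.~\ref{sec:rad}. The flux and the recoil are given in Sec.~\ref{sec:recoil}, and Sec.~\ref{sec:concl} concludes.

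\section{Kicks and Entrance Angles}\label{sec:kicks}

At linear order it suffices to give a spin $\mathbf a=\mathbf a_1$ to hole 1, since exchanging the holes reverses $\bn$ and $\blam$. By reflection symmetry only the components $a_n$ and $a_\lambda$ contribute to $F_l$. The triad obeys $\dot\bn=\omega\blam$ and $\dot\blam=-\omega\bn+\varpi\bl$, with $\varpi=wx^3a_n$, and the spin precesses about $\bl$ at a rate $\Omega$. We split it into two harmonics,
\begin{equation}
(a_n,a_\lambda)=\sum_{\kappa=\pm1}\tfrac12(a_n+i\kappa a_\lambda)\,(1,-i\kappa),
\end{equation}
which vary as $e^{-ik\omega t}$ with $k=\kappa(1-\Omega/\omega)$. We compute with $(a_n,a_\lambda)=(1,-i\kappa)$.

Combine the mass and current moments into $\cM_L=I_L-\frac{2i\ell}{\ell+1}J_L$. With $c=\cos\psi$, $s=\sin\psi$ and the null vector $\bze=c\,\bn+s\,\blam+i\bl$, define components by $\cM_L\zeta^L=\sum_m\cM_{\ell m}e^{im\psi}$. Let $\epsilon=0$ or $1$ be the parity of $\ell+m$, and let $C_{\ell m}$ be the coefficient of $e^{im\psi}$ in $c^{\ell-\epsilon}$. We write
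\begin{equation}\label{eq:defA}
\cM_{\ell m}=\nu\,x^{-\ell+\epsilon/2}\,C_{\ell m}\left(f_{\ell m}-ix\,A^\kappa_{\ell m}\right).
\end{equation}
The nonspinning part $f_{\ell m}$ radiates at frequency $m\omega$. The antisymmetric part $A^\kappa_{\ell m}$ radiates at $\mu\omega$, where $\mu=m+k$.

A tilt $\bn\to\bn+\vartheta_n\bl$, $\blam\to\blam+\vartheta_\lambda\bl$ changes any rank-$\ell$ moment by
\begin{equation}\label{eq:tilt}
\delta\cM_m=\tfrac i2\left[(\vartheta_n-i\vartheta_\lambda)(\ell-m+1)\cM_{m-1}+(\vartheta_n+i\vartheta_\lambda)(\ell+m+1)\cM_{m+1}\right].
\end{equation}
Relative to a fixed plane, the precessing triad is tilted with $\vartheta_\lambda=-ik\vartheta_n$ and $\omega(1-k^2)\vartheta_n=\varpi$. Suppose that a nonspinning moment contains time derivatives, so that it is a function $\cM_{m'}(\mu)$ of the frequency. We apply Eq.~(\ref{eq:tilt}) at frequency $\mu\omega$ and then rotate back to the triad. This leaves the precession term
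\begin{equation}\label{eq:prec}
\delta\cM_m=\frac{i\varpi}{2\omega}\left[(\ell-m+1)\DD\cM_{m-1}-(\ell+m+1)\DD\cM_{m+1}\right],\qquad
\DD\cM_{m'}=\frac{\cM_{m'}(\mu)-\cM_{m'}(m')}{\mu-m'} .
\end{equation}
In particular, the $n$th time derivative replaces $A^\kappa_{\ell m}$ by $(-i\omega)^nH^\kappa_{\ell m}[n]$. With $\phi_\pm=f_{\ell,m\pm1}[\mu^n-(m\pm1)^n]/[\mu-(m\pm1)]$,
\begin{equation}\label{eq:H}
H^\kappa_{\ell m}[n]=\mu^nA^\kappa_{\ell m}-w\times
\begin{cases}
\frac{x}{2\ell}\left[(\ell-m+1)(\ell+m)\phi_--(\ell+m+1)(\ell-m)\phi_+\right],&\epsilon=0,\\[2pt]
\frac\ell2(\phi_--\phi_+),&\epsilon=1.
\end{cases}
\end{equation}

Leaving tails aside for now, Thorne's formula~\cite{Thorne} in terms of $\mathcal N_L=d^{\ell+1}\cM_L/dt^{\ell+1}$ is
\begin{equation}
F_i=\sum_\ell\left[T_\ell\,{\rm Re}(\mathcal N_{iL}\bar{\mathcal N}_L)-T'_\ell\,\epsilon_{ijk}\,{\rm Re}\,\mathcal N_{jL-1}\,{\rm Im}\,\mathcal N_{kL-1}\right],
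\end{equation}
where $T_{2,3}=\frac2{63},\frac1{1134}$ and $T'_{2,3,4}=\frac4{15},\frac1{189},\frac1{11340}$. For symmetric trace-free tensors $P$ and $R$, and with $N_{\ell m}=2^\ell(\ell+m)!(\ell-m)!/(2\ell)!$,
\[
l_iP_{iL}\bar R_L=-i\sum_mN_{\ell+1,m}P_m\bar R_m,\qquad
l_i\epsilon_{ijk}P_{jL-1}\bar R_{kL-1}=-\frac i\ell\sum_m mN_{\ell m}P_m\bar R_m .
\]
The terms $\pm m$ contribute equally. Setting $h_{\ell m}[n]=H^+_{\ell m}[n]-H^-_{\ell m}[n]$ and $h_{\ell m}=h_{\ell m}[\ell+1]$, we find
\begin{align}\label{eq:flux}
F_l=-\nu^2a_\lambda\sum_{\ell,\,m>0}m^{\ell+1}C_{\ell m}\Big\{&\frac m\ell T'_\ell N_{\ell m}C_{\ell m}\,x^{\ell+4+\epsilon}f_{\ell m}h_{\ell m}\nonumber\\
&+T_\ell N_{\ell+1,m}C_{\ell+1,m}\,x^{\ell+5}\left(f_{\ell m}h_{\ell+1,m}+mf_{\ell+1,m}h_{\ell m}\right)\Big\}.
\end{align}
We therefore need $A_{22}$ at NNLO, $A_{21}$ and $A_{3m}$ at NLO, and $A_{4m}$ at leading order. The amplitudes $A^-_{\ell1}$ drop out because they have $\mu=O(x)$.

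Tails multiply each harmonic by $1+\pi\cE|\mu|x^{3/2}$ and by a phase, where $\cE$ is the total energy~\cite{Blanchet}. Through relative order $x^{5/2}$ they thus add to $h_{\ell m}$ the term
\begin{equation}\label{eq:tail}
\pi\cE x^{3/2}\,t_{\ell m},\qquad t_{\ell m}=m\,h_{\ell m}[\ell+1]+h_{\ell m}[\ell+2].
\end{equation}
The other half-integer terms at these orders are the tail phases, radiation reaction, and nonlinear multipole couplings. The last group includes memory, which is local in $\mathcal N_L$. All of them have the opposite time-reversal parity to Eq.~(\ref{eq:kidder}), so they multiply $a_n$ rather than $a_\lambda$. They shift the entrance angle by $O(x^{3/2})$ and change the amplitude of $F_l$ only at relative order $x^3$. We do not compute them.

\section{Spin Dynamics}\label{sec:spin}

We take the dynamics from Refs.~\cite{BMFB,Blanchet}, which use harmonic coordinates, the covariant spin condition and spins of constant magnitude. Let $r$ be the separation, $v=r\omega$, $\gamma=1/r$ and $\hat r=xr$. The holes are at $\mathbf y_A=R_A\bn+z\bl$, with $R_2=R_1-r$, and $\mathbf J$ is the total angular momentum. For one in-plane spin,
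\begin{align}
\Omega/\omega&=\left(2X-\tfrac12X^2\right)x+\left(3X-\tfrac{19}6X^2+\tfrac43X^3-\tfrac1{24}X^4\right)x^2,\nonumber\\
w&=4-X-\left(\tfrac{19}2X-\tfrac{15}2X^2+X^3\right)x,\qquad
\hat r=1-\left(1-\tfrac\nu3\right)x+\left(\tfrac{19}4\nu+\tfrac19\nu^2\right)x^2,\nonumber\\
R_1&=Xr\left[1+3Y(1-2X)x^2\right],\qquad z=\nu v\,\xi\,a_n,\qquad \xi=1+\left(2+\tfrac X2\right)x,\label{eq:dyn}\\
J_n&=Ya_n\left[1+\tfrac12X^2x+\left(X^2+\tfrac13X^3+\tfrac1{24}X^4\right)x^2\right],\qquad J_\lambda/a_\lambda=(1-\Omega/\omega)J_n/a_n,\nonumber\\
J_l&=\nu rv\left[1+\tfrac12(7-\nu)x\right],\qquad \cE=1-\tfrac12\nu x+\tfrac1{24}\nu(9+\nu)x^2 .\nonumber
\end{align}
These expressions satisfy $\dot{\mathbf J}=0$. With $\Delta_j=X^j-(-Y)^j$, the nonspinning moments are~\cite{Blanchet}
\begin{align}
f_{22}&=1-\tfrac{107-55\nu}{42}x-\left(\tfrac{2173}{1512}+\tfrac{1069}{216}\nu-\tfrac{2047}{1512}\nu^2\right)x^2,\quad
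f_{21}=\tfrac43\Delta_2\left[1-\tfrac{17-20\nu}{28}x\right],\quad f_{20}=1-\tfrac{9+11\nu}6x,\nonumber\\
f_{33}&=\Delta_2\left[1-(4-2\nu)x\right],\quad f_{31}=\Delta_2\left[1-\tfrac{8+2\nu}3x\right],\quad
f_{32}=\tfrac32\left[\Delta_3-\left(\tfrac{193}{90}-\tfrac{145}{18}\nu+\tfrac{73}{18}\nu^2\right)x\right],\label{eq:f}\\
f_{30}&=\tfrac32\Delta_3,\qquad f_{44}=f_{42}=f_{40}=\Delta_3,\qquad f_{43}=f_{41}=\tfrac85\Delta_4 .\nonumber
\end{align}
The $m=0$ entries are the static source moments.

\section{Analytic Methodology}\label{sec:method}

The moments can be read off from the coupling of the binary to a weak, regular vacuum wave~\cite{GR}. Let $Q=E+iB$ be the Weyl field of the wave, with $E_{ij}=R_{0i0j}$ and ${\rm curl}\,Q=i\dot Q$. Up to total derivatives, the interaction Lagrangian is $-{\rm Re}\,\cL$ with
\[
\cL=\sum_\ell\frac1{\ell!}\cM_L\,\partial_{\langle L-2}Q_{ij\rangle}(t,\mathbf 0).
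\]
We describe a set of Poincar\'e charges by $\boldsymbol\Pi=\mathbf d-i\mathbf j$, where $\mathbf d$ and $\mathbf j$ are the mass dipole and the angular momentum about the point considered. In Fermi gauge about the center of mass, charges carried by a worldline $\mathbf y(t)$ couple through the work of the Mathisson--Papapetrou force along a radial strip:
\begin{equation}\label{eq:strip}
\cL[\mathbf y;\boldsymbol\Pi]=\int_0^1du\,(\mathbf y-iu\,\mathbf y\times\dot{\mathbf y})\cdot Q(t,u\mathbf y)\cdot\boldsymbol\Pi(u\mathbf y).
\end{equation}

\subsection{Decomposition of the coupling}

Pass to Fermi gauge about the worldline of hole 1. The action changes by the conserved total charges times the holonomy of the strip between the two origins, which is $\cL[\mathbf y_1;\boldsymbol\Pi_{\rm tot}]$. In the new gauge hole 1 has no direct coupling. The direct coupling of hole 2 is a strip along the chord from $\mathbf y_1$ to $\mathbf y_2$, carrying the charges $\boldsymbol\Pi_2$ of a free particle. On a circular orbit this chord is simultaneous in both frames.

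The chord strip equals the difference of two radial strips, up to a term supported on the triangle $(\mathbf 0,\mathbf y_1,\mathbf y_2)$. That term is the product of an area $O(a)$ and of $\dot{\boldsymbol\Pi}_2$. On the triangle $\dot{\boldsymbol\Pi}_2=O(a)$, because the nonspinning force acts along the chord. To linear order in the spin, therefore,
\begin{equation}\label{eq:split}
\cL=\cL[\mathbf y_1;\boldsymbol\Pi_{\rm tot}-\boldsymbol\Pi_2]+\cL[\mathbf y_2;\boldsymbol\Pi_2]+\cL_{\rm res}.
\end{equation}

Every term of $\cL_{\rm res}$ involves an exchange of the gravitational field between the holes and so has a factor $M_1M_2$. By covariance, it consists of multipoles attached to hole 1 and contracted with the field $Q'$ in the frame of that hole. These multipoles depend only on the spin, the relative motion and the acceleration of hole 1. Once the equations of motion and $v^2=(M_1+M_2)/r+\dots$ are used, each further PN order brings one power of $M_1/r$ or $M_2/r$.

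As we show next, the spin part of $\cL_{\rm res}$ starts at NLO. Its first correction is thus needed only in $A_{22}$, where it is $x^2$ times a \emph{linear} function of $X$. The limits $X=0$ and $X=1$ determine that function.

\subsection{The residual coupling}

To first order in the curvature of the wave, the Hadamard Green function~\cite{PPV} gives the conservative near-zone field of hole 2 as
\begin{equation}
\bar h_{\alpha\beta}=4M_2\int d\tau_2\left[W_\alpha W_\beta\,\delta(2\sigma)-\tfrac12\bar R_{\alpha\gamma\beta\delta}W^\gamma W^\delta\,\Theta(\sigma)\right].
\end{equation}
Here $\sigma$ is the world function, $W$ is the four-velocity of hole 2 transported along the connecting geodesic, and $\bar R$ is the curvature averaged along it. In the frame of hole 1, let hole 2 be at $\brho=-r\bn$ and let $\tau$ be the time difference. Fields under $\int du\equiv\int_0^1du$ are evaluated at $u\brho$. We keep terms of order $E$ and $vB$ without spin, and of order $B$ and $vE$ with spin.

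Put $\mathsf E=\brho\cdot E\brho$ and $\mathsf B=\brho\cdot B(\brho\times\dot\brho)$. In Fermi gauge,
\[
2\sigma=\rho^2-\tau^2\Big[1+\int du\,(1-u)^2\mathsf E\Big],\qquad
\frac{d\tau_2}{dt}=1+\int du\,(1-u)[\mathsf E+(1+u)\mathsf B],
\]
and $(u_1\cdot W)^2=1-2\int du\,(1-u)\mathsf B$. The nonspinning Lagrangian $2\nu\int d\tau_2\,[(u_1\cdot W)^2-\frac12]\delta(2\sigma)$ therefore changes by
\[
\frac\nu r\int du\,(1-u)\left[\tfrac12(1+u)\mathsf E-(3-u)\mathsf B\right].
\]

The spin couples as $\frac12\epsilon^{ijk}S_i\partial_j\bar h_{0k}=2M_2(I_1+I_2+I_3)$, with $\mathbf S=\mathbf S_1$. The three terms come from differentiating $\delta(2\sigma)$, the transport, and the curvature term:
\begin{align*}
I_1&=2\int d\tau\,\delta'(\rho^2-\tau^2)\,\mathbf S\cdot(\mathbf T\times\mathbf W),\\
I_2&=-\frac1r\int du\,(1-u)\,\mathbf S\cdot[B\brho-E(\brho\times\dot\brho)],\qquad
I_3=-\frac1r\int du\,\mathbf S\cdot(\brho\times E\dot\brho).
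\end{align*}
The initial tangent of the geodesic and the transported velocity are
\begin{align*}
\mathbf T&=\brho+\tfrac12\tau^2\int du\,(1-u)^2E\brho,\\
\mathbf W&=\dot\brho+\int du\,(1-u)\,\brho\times[B\brho-uE(\brho\times\dot\brho)]+\tau\int_0^1du'\int_0^{u'}du\,E(t+u'\tau,u\brho)\brho ,
\end{align*}
with $\brho=\brho(t+\tau)$. We have omitted rescalings of $\tau$ and $\dot\brho$, which multiply $\mathbf S\cdot\bl=0$. We now use $2\int d\tau\,\delta'(\rho^2-\tau^2)G=-G/r^3+\frac12\partial_\tau^2(G/r)+\dots$, and ${\rm curl}\,E=0$ in terms that already contain $v$. With $\mathbf e=-i\bl$, the sum of all contributions is
\begin{align}\label{eq:res}
\cL_{\rm res}=\nu\int du\,(1-u)\Big\{&-r\left[\tfrac12(1+u)Q'_{nn}+(3-u)vQ'_{ne}\right]+ia_n\left[2Q'_{nn}-(3+u)vQ'_{ne}\right]\nonumber\\
&-ia_\lambda\left[2(2-u)vQ'_{\lambda e}-(1+u)r\dot Q'_{ne}\right]\Big\}.
\end{align}
This holds per unit proper time of hole 1. The field $Q'$ is $Q$ at $\mathbf y_1-ur\bn$, boosted with $V=R_1\omega$. Each index $\bn$ becomes $(1-V^2)^{-1/2}(\bn+V\mathbf e+i\dot z\blam)$, and $\dot Q'=(\partial_t+V\partial_\lambda)Q$ at leading order.

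\subsection{The strips}

Choose the wave with $\partial_{\langle L-2}Q_{ij\rangle}(t,\mathbf 0)=\zeta^L\mathcal T(t)$. Assign helicities $0$ and $\pm1$ to $\bn$ and $(\blam\pm i\bl)/\sqrt2$. At the point $R\bn$, the component of $Q$ with total helicity $h$ is
\[
\zeta_a\zeta_b\,\frac{(Rc)^{\ell-2}}{(\ell-2)!}\,\Phi_h(R\partial_t)\mathcal T,\qquad
\Phi_h(p)=\sum_jb_jp^j,\quad b_0=1,\quad j(j+2\ell+1)b_j=2hb_{j-1}+b_{j-2}.
\]
The recursion is the flat-space radial equation. For $\ell=2$ we shall also need the first-order form off this line, $Q=\bze\bze\,\mathcal T-\frac i3[\bze(\mathbf x\times\bze)+(\mathbf x\times\bze)\bze]\dot{\mathcal T}$.

Take a strip with $\mathbf y=R\bn$, $V=R\omega$ and $\boldsymbol\Pi=\Pi_n\bn+\Pi_e\mathbf e+\Pi_\lambda\blam$. Write $\Phi_h(i\mu uV)=e_h+io_h$, $\tilde m=m/(\ell-\epsilon)$ and $g=(\ell^2+\ell-2m^2)/[2\ell(\ell-1)]$. Projecting Eq.~(\ref{eq:strip}) on $e^{im\psi}$ gives
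\begin{equation}\label{eq:master}
\cM_{\ell m}=\ell(\ell-1)C_{\ell m}R^{\ell-1}\int du\,u^{\ell-2}\mathcal I_\epsilon ,
\end{equation}
\begin{align*}
\mathcal I_0&=\Pi_n(e_0-uV\tilde mo_1)+\Pi_e\left[uV\left(\tfrac12e_0+ge_2\right)-\tilde mo_1\right]-i\Pi_\lambda(\tilde me_1+uVgo_2),\\
\mathcal I_1&=\Pi_n\,uVe_1+\Pi_e(e_1-uV\tilde mo_2)-i\Pi_\lambda(o_1+uV\tilde me_2).
\end{align*}

Without spin, $\Pi_n=(1-u)R_A\cE_A+d_A$, $\Pi_e=(1-u)R_AP_A+j_A$ and $\Pi_\lambda=0$. Equations~(\ref{eq:dyn}) give $d_2=j_2=0$ and
\[
\cE_2=X\left(1+\tfrac12Y^2v^2\right),\quad \cE_1=\cE-\cE_2,\quad P_1=-P_2=\cE_2Yv,\quad d_1=\tfrac12\nu,\quad j_1=\tfrac12\nu v(6+X).
\]
Dropping the label $A$ on $R$, $V$, $P$, $d$ and $j$, each strip contributes
\begin{align}
\cM_{21}&=R^2\left(\tfrac16\cE_AV+\tfrac12P\right)-M_AR^2V^3\left(\tfrac{\mu^2}{63}+\tfrac\mu{18}\right)+R\left(\tfrac12dV+j\right),\nonumber\\
\cM_{\ell m}/C_{\ell m}&=\cE_AR^\ell+\ell\,dR^{\ell-1}+M_AR^\ell V^2\varphi_m(\mu)\qquad(\epsilon=0),\label{eq:ns}
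\end{align}
where $\varphi_m=-\frac{\mu^2}{84}-\frac{m\mu}{12}+\frac{4-m^2}6$ for $\ell=2$ and $\varphi_m=-\frac{\mu^2}{60}-\frac{m\mu}{15}+\frac{9-m^2}{12}$ for $\ell=3$. For $\epsilon=1$ the leading term is $2\ell C_{\ell m}M_AR^\ell V/(\ell+1)$. As a check, setting $\mu=m$ and adding Eq.~(\ref{eq:res}) reproduces the 1PN terms of $f_{2m}$, $f_{33}$ and $f_{31}$.

The spin then enters in four ways.
\begin{enumerate}
\item[(a)] In its own tilted frame, strip 1 carries the extra charges
\[
\Pi_n=-i\hat J,\qquad \Pi_e=-iz(\cE+d_1/R_1),\qquad \Pi_\lambda=-k(\hat J-u\cE_2vz),\qquad \hat J=J_n+j_1z/R_1 .
\]
\item[(b)] Each strip is tilted by $\vartheta_n=z/R_A$ and $\vartheta_\lambda=-ik\vartheta_n$, so Eq.~(\ref{eq:tilt}) acts on Eq.~(\ref{eq:ns}).
\item[(c)] The triad precesses, so Eq.~(\ref{eq:prec}) acts on Eq.~(\ref{eq:ns}).
\item[(d)] Equation~(\ref{eq:res}) contributes through its spin terms and through $z$ in its first term.
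\end{enumerate}

\section{Test-Mass Limits and Radiated Quantities}\label{sec:rad}

\subsection{The current quadrupole}

For $\ell=m=2$ and $V=Xv$, the contributions (a)--(d) are, in that order,
\begin{align}\label{eq:A22}
\frac{A^\kappa_{22}}{\hat r}={}&\frac{2R_1}{Xr}\Big\{\frac{\hat J}Y\left(1-k+B_2V^2+B_4V^4\right)
+V^2\xi\left(1+\tfrac12Y^2x\right)\Big[\tfrac{k-1}3+\tfrac{\mu(\mu^2+4\mu-5k\mu-14k)}{168}V^2\Big]\Big\}\nonumber\\
&-2\nu v^2\xi(1-k)\Big\{\tfrac23+x\Big[\Delta_3\Big(\tfrac1{12}-\tfrac{\mu^2}{63}-\tfrac\mu{18}\Big)+\tfrac{13}4+\tfrac X4+\tfrac{X^2}{12}\Big]\Big\}
+wx^2\Delta_4\tfrac{2\mu+9}{63}\nonumber\\
&-2\gamma\Big[1+X^2x\Big(\tfrac12-\tfrac{\mu^2}{14}-\tfrac{2\mu}3\Big)\Big]+\tfrac49\nu x^2(\mu-3k)+x^2(c^\kappa_0+c^\kappa_1X).
\end{align}
Here $B_2=\mu(5k^2+21k-20)/126$ and $B_4=\mu^3[3\mu+36-k(7\mu+54)]/7560$. The last term is the unknown linear function. It also absorbs the NNLO terms of Eq.~(\ref{eq:res}) that contain at most one factor of $R_1$ or $V$. Expanding with Eqs.~(\ref{eq:dyn}),
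\begin{equation}\label{eq:A22x}
A^-_{22}=4-\left(6+\tfrac{16}3X-\tfrac{17}7X^2\right)x+U^-x^2,\qquad
A^+_{22}=-\left(2-4X+\tfrac57X^2\right)x+U^+x^2,
\end{equation}
where, up to terms linear in $X$,
\begin{equation}\label{eq:Utop}
U^-\simeq\tfrac{367}{63}X^2+\tfrac{187}{63}X^3-\tfrac{97}{108}X^4,\qquad
U^+\simeq-\tfrac{208}{21}X^2+\tfrac{155}{21}X^3-\tfrac{39}{28}X^4 .
\end{equation}
In the two limits below, $r=1/x$ is the Boyer--Lindquist radius, $f_0=1-2x$ and $\Gamma=(1-3x)^{-1/2}$.

\subsection{A spinning particle around a Schwarzschild hole ($X=1$)}

The regular $\ell=2$ solution of the Regge--Wheeler equation at frequency $\mu\omega$ is
\[
\Psi=r^3\left[1-\tfrac1{14}\mu^2x-\tfrac{13}{21}\mu^2x^2+\tfrac1{504}\mu^4x^2\right]e^{i\mu\omega t}.
\]
The metric perturbation~\cite{MP} is $h_{tA}=H_0\mathcal X_A$, $h_{rA}=H_1\mathcal X_A$, with $H_0=f_0\partial_r(r\Psi)/4$ and $H_1=r\dot\Psi/(4f_0)$. The angular one-form is $\mathcal X=(\bze\cdot\hat{\mathbf x})\,\bze\cdot(\hat{\mathbf x}\times d\hat{\mathbf x})$. With this normalization the Lagrangian of the particle equals $J_{ij}\zeta^i\zeta^j$.

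Extend the four-velocity to the Killing field $u=\Gamma(\partial_t+\omega\partial_\phi)$ and put $\pi_\alpha=h_{\alpha\beta}u^\beta$. In the rest frame of the particle, the spin coupling $\frac12S^{\alpha\beta}u^\gamma\nabla_\alpha h_{\beta\gamma}$ is
\[
\tfrac12S_n[d\pi(\blam,\bl)+\omega h_{ln}]+\tfrac12S_\lambda[d\pi(\bl,\bn)+\omega h_{l\lambda}].
\]
The mass coupling gives $\cM_{21}=\frac23M_1\omega\Gamma H_0$, which enters through Eq.~(\ref{eq:prec}) with $w=3$. Together they give $A^\kappa_{22}=\frac23(G_n-\kappa G_\lambda)+\frac37(\mu+1)x^2$, where
\begin{align*}
G_n&=\frac{\Gamma[3f_0+(1-\mu)x]H_0}{\sqrt{f_0}\,r^3}+\frac{i\omega\sqrt{f_0}H_1}{\Gamma r^2}\\
&=3-\left(\tfrac72+\tfrac54\mu+\tfrac9{28}\mu^2\right)x+\left(\tfrac{13}8-\tfrac38\mu-\tfrac{109}{56}\mu^2+\tfrac18\mu^3+\tfrac1{84}\mu^4\right)x^2,\\
G_\lambda&=\frac{\sqrt{f_0}(\partial_rH_0-i\omega H_1)}{r^2}-\frac{xH_0}{\sqrt{f_0}\,r^3}\\
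&=3-\left(8-\tfrac14\mu+\tfrac{15}{28}\mu^2\right)x+\left(\tfrac72+\tfrac14\mu-\tfrac{67}{42}\mu^2-\tfrac1{56}\mu^3+\tfrac1{36}\mu^4\right)x^2 .
\end{align*}
Inserting $\mu=2+\kappa(1-\frac32x)$,
\begin{equation}\label{eq:X1}
A^-_{22}=4-\tfrac{187}{21}x-\tfrac{85}{108}x^2,\qquad A^+_{22}=\tfrac97x-\tfrac{27}{28}x^2 .
\end{equation}

\subsection{A test mass around a Kerr hole ($X=0$)}

We expand the Teukolsky source for a spherical orbit~\cite{ST} to first order in $a$. In the triad centered on the direction of the particle, it is
\begin{equation}\label{eq:teuk}
\mathcal S=\frac\Gamma{r^2}\Big(1-\frac{2ia_n}r\Big)\Big\{L^2+\frac{2ia_\lambda}rL-2\tilde N\Big(\mathcal D-\frac2r\Big)L+\tilde N^2\Big[\mathcal D-\frac2r\Big(1+\frac{ia_n}r\Big)\Big]\mathcal D\Big\}\Xi .
\end{equation}
Here $\tilde N=r^2\omega-ia_\lambda$, $L=\nabla-\mu\omega a_\lambda$ and $\mathcal D=\partial_r-i\mu\omega/f_0+i\hat\alpha/(r^2f_0)$. The operator $\nabla$ is the derivative on the sphere along $\blam-i\bl$. The operator $\hat\alpha$ replaces the product of $a$ and the azimuthal number about the spin. By Eq.~(\ref{eq:tilt}), its $m=2$ output is $\frac i2(1-\kappa)$ times the $m=1$ component of its argument. At $a=0$ the angular function is $\cY=(s-1)^2$, with $\nabla\cY=4(1-s)c$ and $\nabla^2\cY=12c^2$.

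The regular solution that projects onto the \emph{spherical} $\ell=2$ harmonic at infinity is
\[
\Xi=\mathcal R_0\cY-i\mathcal R_1\hat\alpha\cY+\tfrac23\mu\omega\,\mathcal R_2\cW,\qquad \cW=\left(a_n-\tfrac13\hat\alpha\right)\cY .
\]
The last term is the spheroidal mixing with $\ell=3$. With $p=i\mu\omega r$, the radial equation gives
\begin{align*}
\mathcal R_0/r^4&=1+\tfrac23p+\tfrac{11}{42}p^2-4x+\tfrac1{14}p^3+\tfrac{23}{1512}p^4+\tfrac{83}{63}xp^2+4x^2,\\
\mathcal R_1/r^3&=1+\tfrac{11}9p+\tfrac{83}{126}p^2-3x+\tfrac{29}{126}p^3-\tfrac{23}9xp,\\
(\mathcal R_2-\mathcal R_0)/r^4&=\tfrac1{21}p\left(1+\tfrac12p+\tfrac16p^2-5x\right).
\end{align*}
In these series $x$ stands for $1/r$ when differentiating. The normalization keeps the incoming amplitude fixed, which at this order is a flat-space condition. It gives $\mathcal R_1=\frac13(\partial_r-1/r+i\mu\omega)\mathcal R_0$ in flat space. It also gives the factor $\frac1{21}$, which makes the $\ell=3$ solution cancel the incoming part of $\mathcal R_0$ in $\mathcal R_2$.

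The values of $4(1,\nabla,\nabla^2)\cY$ are $(-1,4i,12)$ for $m=2$ and $(4i,8,0)$ for $m=1$. The $m=2$ values for $\cW$ are $(-1,5i,20)$ when $\kappa=1$ and $(\frac13,\frac i3,4)$ when $\kappa=-1$. At $a=0$, $M_2\mathcal S/12$ reduces to $(I_{ij}+\frac{4i}3J_{ij})\zeta^i\zeta^j$, and the particle sits at $-\bn$. Hence $A^\kappa_{22}=i\mathcal S_{m=2}/(3r)$, including the term (\ref{eq:prec}) with $w=4$ and $\mu=2+\kappa$.

\begin{table}[h]
\begin{tabular}{l|ccccc|cccc}
 &\multicolumn{5}{c|}{$\kappa=-1$}&\multicolumn{4}{c}{$\kappa=+1$}\\
 &$1$&$y$&$y^2$&$y^3$&$y^4$&$y$&$y^2$&$y^3$&$y^4$\\ \hline
explicit $a_n,a_\lambda$&48&$-8/3$&$1200/7$&$-320/7$&$3410/27$&$-40$&$-152/7$&$-1192/7$&$956/7$\\
$\hat\alpha$ in $\mathcal D$, and $\mathcal R_1$&0&0&$-256/9$&$1240/63$&$-5248/63$&0&0&0&0\\
$\cW$&0&$8/3$&$64/63$&$632/63$&$-260/189$&40&$320/7$&$1416/7$&$-36$\\
precession&0&0&0&$-32$&$-400/21$&0&0&$-32$&$-304/7$\\ \hline
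sum&48&0&144&$-48$&$158/7$&0&24&0&$400/7$
\end{tabular}
\caption{Contributions to $12A^\kappa_{22}/\Gamma$ at $X=0$, in powers of $y=ix^{1/2}$.}\label{tab:kerr}
\end{table}

Table~\ref{tab:kerr} lists the contributions. The odd powers cancel, except for an overall phase that belongs to the tail. We obtain
\begin{equation}\label{eq:X0}
A^-_{22}=4-6x-\tfrac{55}{21}x^2,\qquad A^+_{22}=-2x+\tfrac{37}{21}x^2 .
\end{equation}
The four NLO coefficients in Eqs.~(\ref{eq:X1}) and (\ref{eq:X0}) agree with Eq.~(\ref{eq:A22x}), which was derived independently of them. The four NNLO coefficients complete Eq.~(\ref{eq:Utop}):
\begin{align}
U^-&=-\tfrac{55}{21}-\tfrac{382}{63}X+\tfrac{367}{63}X^2+\tfrac{187}{63}X^3-\tfrac{97}{108}X^4,\nonumber\\
U^+&=\tfrac{37}{21}+\tfrac{25}{21}X-\tfrac{208}{21}X^2+\tfrac{155}{21}X^3-\tfrac{39}{28}X^4 .\label{eq:U}
\end{align}

\subsection{The remaining multipoles}

Through NLO there are no unknown constants. For $\epsilon=0$, contribution (c) is of higher order, and (a), (b) and (d) give
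\begin{align}
\frac{A^\kappa_{\ell m}}{\hat r^{\ell-1}}={}&\ell X^{\ell-2}\left(1+\tfrac12X^2x\right)(1-k\tilde m)+\ell(\ell-1)X^\ell x\,G
-\frac{2\nu x\Delta_{\ell-1}}{\ell+1}(\ell^2+\ell-m^2-\kappa m)\nonumber\\
&-2\ell(\ell-1)x\int du\,(1-u)(X-u)^{\ell-2}.
\end{align}
For $\epsilon=1$,
\begin{align}
\frac{A^\kappa_{\ell m}}{\hat r^\ell}={}&(\ell-1)X^{\ell-1}\left(1+\tfrac12X^2x\right)\Big[1-k\Big(\tilde m+\tfrac\mu{\ell+1}\Big)\Big]+\ell X^{\ell-1}\xi\left(1+\tfrac12Y^2x\right)+\ell(\ell-1)X^{\ell+1}x\,G\nonumber\\
&-\ell\nu\xi\Big\{\Delta_{\ell-2}+x\Big[\Delta_\ell\left(\tfrac12+\varphi_\mu(\mu)\right)-X^{\ell-1}+\tfrac\ell2X^{\ell-2}\Big]\Big\}-\beta_\ell\,wx\Delta_{\ell+1}+2\nu x\,\delta_{\ell3}\nonumber\\
&-\ell(\ell-1)x\int du\,(1-u)(X-u)^{\ell-2}\Big\{4X-3-u+\kappa\Big[2(2-u)\tilde m+(1+u)\Big(\mu-\tfrac{(\ell-2)\tilde mX}{X-u}\Big)\Big]\Big\},
\end{align}
with $\beta_2=\frac4{21}$ and $\beta_3=\frac14$. The number $G$ collects the $V^2$ and $u\cE_2vz$ corrections in Eq.~(\ref{eq:master}) for the charges (a), together with the $\Pi_e$ term when $\epsilon=0$. Its values for $(\ell m)^\kappa=21^+,33^-,33^+,31^+,32^-,32^+$ are $\frac17,-\frac89,\frac19,\frac29,-\frac{23}{45},\frac1{10}$. The results are
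\begin{align}
A^+_{21}&=\tfrac43X+\left(-\tfrac{24}7-\tfrac{20}{21}X+\tfrac{272}{63}X^2-\tfrac{17}9X^3\right)x,\qquad
A^+_{31}=2X+\left(2-5X-\tfrac{35}3X^2+\tfrac{21}2X^3\right)x,\nonumber\\
A^-_{33}&=6X+\left(2-15X-11X^2+\tfrac76X^3\right)x,\qquad A^+_{33}=\left(2-6X+6X^2-\tfrac56X^3\right)x,\nonumber\\
A^-_{32}&=-3X+\tfrac{21}2X^2+\left(-7+\tfrac{43}2X-21X^2-8X^3-\tfrac{16}{15}X^4\right)x,\label{eq:Aother}\\
A^+_{32}&=-3X+\tfrac92X^2+\left(5-\tfrac52X-19X^2+22X^3-\tfrac{47}5X^4\right)x,\nonumber\\
A^\kappa_{4m}&=(4-\kappa m)X^2\quad(m=2,4),\qquad
\{A^-_{43},A^+_{43},A^+_{41}\}=4X-12X^2+\left\{\tfrac{96}5,\tfrac{48}5,\tfrac{64}5\right\}X^3 .\nonumber
\end{align}

We made three further checks.
\begin{itemize}
\item At $X=1$, the five $\ell=3$ amplitudes agree with a direct calculation from the odd- and even-parity perturbations of Schwarzschild.
\item The NLO terms of $A^+_{21}$ and $A^+_{22}$ agree, for all $X$, with the quadrupoles of Ref.~\cite{BMB}.
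\item For an aligned spin, Eq.~(\ref{eq:split}) gives $\frac{3133}{252}X^2-\frac{46}{21}X^3-\frac{179}{189}X^4$ for the nonlinear part of the NNLO $(2,1)$ amplitude, relative to its leading spin term. This agrees with Ref.~\cite{HMK}.
\end{itemize}
We have not compared Eq.~(\ref{eq:U}) with the general-orbit NNLO moment of Ref.~\cite{BMB}.

\section{Recoil Estimates}\label{sec:recoil}

Inserting Eqs.~(\ref{eq:A22x}), (\ref{eq:U}) and (\ref{eq:Aother}) in Eq.~(\ref{eq:H}) gives
\begin{align*}
h_{22}&=-4+\left(\tfrac{16}3-\tfrac{92}3X+\tfrac{230}{21}X^2\right)x+\left(\tfrac{374}{21}+\tfrac{1501}{63}X-\tfrac{1465}{63}X^2+\tfrac{3302}{63}X^3-\tfrac{9169}{378}X^4\right)x^2,\\
h_{21}&=16+\tfrac{20}3X+\left(-\tfrac{1784}{21}+8X-\tfrac{2552}{63}X^2+\tfrac{296}{63}X^3\right)x,\\
h_{33}&=-96X+\left(-48+420X-652X^2+260X^3\right)x,\qquad
h_{31}=32X+\left(176-548X+\tfrac{676}3X^2+92X^3\right)x,\\
h_{32}&=-192+192X+258X^2+\left(1468-2720X+570X^2-898X^3-\tfrac{481}3X^4\right)x,\\
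h_{44}&=-1944X^2,\qquad h_{43}=2944-5600X-864X^2+7008X^3,\\
h_{42}&=480X^2,\qquad h_{41}=384-1120X+1056X^2+\tfrac{608}5X^3 .
\end{align*}
The tail coefficients of Eq.~(\ref{eq:tail}) are
\begin{align*}
t_{22}&=-12+\left(\tfrac{140}3-196X+\tfrac{1378}{21}X^2\right)x,\qquad t_{21}=80+12X,\\
t_{33}&=-480X,\qquad t_{31}=96X,\qquad t_{32}=-1392+1926X+1095X^2 .
\end{align*}
Equation~(\ref{eq:flux}) becomes $F_l=\frac{32}{15}\nu^2x^6a_\lambda K$, where $K=-\sum\Lambda_{\ell m}(h_{\ell m}+\pi\cE x^{3/2}t_{\ell m})$. The weights follow from Eq.~(\ref{eq:f}):
\begin{align*}
\Lambda_{22}&=\tfrac14-\tfrac{51-20\nu}{84}x-\tfrac{853+2011\nu-439\nu^2}{2016}x^2,&
\Lambda_{21}&=\Delta_2\left(\tfrac5{224}x-\tfrac{67-56\nu}{4032}x^2\right),\\
\Lambda_{33}&=\Delta_2\left(\tfrac{45}{1792}x-\tfrac{171-72\nu}{1792}x^2\right),&
\Lambda_{31}&=\Delta_2\left(\tfrac{11}{5376}x-\tfrac{65-64\nu}{48384}x^2\right),\\
\Lambda_{32}&=\tfrac5{504}x-\tfrac{65-5\nu}{3024}x^2,&
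\Lambda_{44}&=7\Lambda_{42}=\tfrac1{378}\Delta_3x^2,\\
\Lambda_{43}&=\tfrac{15}{14336}\Delta_2x^2,&\Lambda_{41}&=\tfrac5{301056}\Delta_2x^2 .
\end{align*}
To test the weights, one can replace the spin amplitudes by those of a rigid tilt. The sum then returns the nonspinning flux coefficient $\frac{464}{105}[1-(\frac{452}{87}+\frac{1139}{522}\nu)x]$~\cite{BQW}, as rotational covariance requires.

Carrying out the sum and restoring the second spin, we arrive at the main result. At linear order in the spins, and up to the phase shift described in Sec.~\ref{sec:kicks},
\begin{equation}\label{eq:F}
F_l=\tfrac{32}{15}\nu^2x^6\left[K(M_2)\,\mathbf a_1\cdot\blam-K(M_1)\,\mathbf a_2\cdot\blam\right],
\end{equation}
\begin{align}\label{eq:K}
K(X)={}&1-\left(\frac32-\frac{213}{56}X+\frac{13}7X^2\right)x+3\pi x^{3/2}\nonumber\\
&-\left(\frac{1205}{56}-\frac{4835}{336}X+\frac{157}9X^2-\frac{91}3X^3+\frac{2347}{252}X^4\right)x^2\nonumber\\
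&-\pi\left(\frac{47}{14}-\frac{901}{56}X+\frac{305}{56}X^2\right)x^{5/2}+O(x^3).
\end{align}
The first line is the order reached in Ref.~\cite{RBK}. The second and third lines are new.

The momentum radiated during the inspiral obeys $\dot P_l=F_l-\varpi P_\lambda$. In the nonspinning limit $P_\lambda$ consists only of terms that are odd under time reversal, so the second term affects only the phase. Since $\dot a_n=(\omega-\Omega)a_\lambda$, the recoil $V_l=-P_l/\cE$ at frequency $x^{3/2}$ is
\begin{equation}\label{eq:V}
V_l=\frac{32}{15}\frac{\nu^2x^{9/2}}{\cE}\left[\frac{K(M_1)\,\mathbf a_2\cdot\bn}{1-\Omega(M_1)/\omega}-\frac{K(M_2)\,\mathbf a_1\cdot\bn}{1-\Omega(M_2)/\omega}\right],
\end{equation}
with $\Omega(X)$ from Eqs.~(\ref{eq:dyn}). This has the form of a kick formula. It involves only the frequency and the angles of the spins at that moment, and its coefficients are calculated rather than fitted.

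We now specialize to the \emph{B-series} of Ref.~\cite{Herrmann}, where $M_1=M_2$ and $\mathbf a_1+\mathbf a_2=0$. Here the terms nonlinear in the spins can also be controlled. Reflection in the orbital plane makes $F_l$ odd in the in-plane part of $\boldsymbol\Sigma$, and exchange of the holes makes it even in $\boldsymbol\Sigma\cdot\bl$~\cite{BKN}. Terms of even degree in the spins are therefore absent.

Cubic terms appear at relative order $x^2$ and next at $x^3$. Those of order $x^2$ arise only when the leading quadrupole interference is evaluated with the spin-spin and quadrupole-monopole forces. The spin-induced mass quadrupole itself is constant at that order and does not radiate. For black holes these two forces depend on the spins only through $\mathbf a_1+\mathbf a_2$~\cite{Damour}, so they vanish here.

Equation~(\ref{eq:V}) is thus complete for this series through relative order $x^{5/2}$. Let $\theta$ be the angle between $\boldsymbol\Sigma$ and $\bl$, and let $\varphi$ be the azimuth of $\boldsymbol\Sigma$ measured from $\bn$, with the phase shift absorbed. Using $K(\frac12)=1-\frac1{16}x+3\pi x^{3/2}-\frac{62393}{4032}x^2+\frac{745}{224}\pi x^{5/2}$ and $[\cE(1-\Omega/\omega)]^{-1}=1+x+\frac53x^2$,
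\begin{equation}\label{eq:B}
V_l=\frac2{15}\,\Sigma\sin\theta\cos\varphi\;x^{9/2}\left[1+\frac{15}{16}x+3\pi x^{3/2}-\frac{55925}{4032}x^2+\frac{1417}{224}\pi x^{5/2}+O(x^3)\right].
\end{equation}
The new terms lower the bracket from $1.39$ to $1.32$ at $x=0.1$, and from $1.80$ to $1.64$ at $x=1/6$. At $x=1/6$ the amplitude is about $21\,\Sigma\sin\theta$ km\,s$^{-1}$.

\section{Conclusions}\label{sec:concl}

We have extended the out-of-plane momentum flux of precessing binaries from 2PN order to 2.5PN order, and its amplitude to 3PN order, at linear order in the spins and for any mass ratio. For equal masses and opposite spins, the $\sin\theta$ dependence seen in simulations holds through this order for the inspiral recoil with all powers of the spin included. Its coefficient is given by Eq.~(\ref{eq:B}).

The calculation also supplies waveform information. Setting $n=\ell$ in Eq.~(\ref{eq:H}) gives the antisymmetric $(2,2)$ strain mode at NNLO and the $(3,3)$ mode at NLO. Each is one order beyond the input of Ref.~\cite{Estelles}.

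These results describe the inspiral. Most of the final kick is produced during the plunge and merger, so Eq.~(\ref{eq:V}) does not replace fits to simulations. It fixes the behavior that such models should have at low frequency. A complete flux for generic spins at the same order would also need the phase shift, the cubic spin term and the NLO quadratic one.

\end{document}
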